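\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\Ov}{\vec{\mathsf{O}}^{\vee}}

\begin{document}

\title[A short proof of the functional relations]{A short proof of the functional relations for higher-order free cumulants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the functional relations between moments and free cumulants of all orders and all genera, due to Borot, Charbonnier, Garcia-Failde, Leid and Shadrin. To a partition function we attach a sequence of kernels built from the Cauchy determinant. By Giambelli's formula, the passage from free cumulants to moments only rescales the monomials of these kernels. The functional relations are the restriction of this statement to the diagonal. The argument uses textbook identities for Schur functions and Lagrange inversion. It needs neither the semi-infinite wedge, nor vertex operators, nor Hurwitz numbers.
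\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In free probability, a distribution can be recorded by its moments or by its free cumulants, and most computations require passing from one description to the other. At first order, their generating series $M(X)$ and $C(w)$, normalised to have constant term $1$, satisfy
\[
C(X\,M(X)) = M(X)
\]
by the work of Voiculescu and Speicher \cite{Voi86,Spe94}. To describe fluctuations of large random matrices, Collins, Mingo, \'Sniady and Speicher \cite{CMSS07} introduced moments and free cumulants of every order $n$, linked by a convolution on partitioned permutations. They found the relation between the generating series $M_n$ and $C_n$ for $n = 2$. The case $n \geq 3$ was settled by Borot, Charbonnier, Garcia-Failde, Leid and Shadrin, in the form of a sum over trees.

\begin{theorem}[\cite{BCGLS21}]\label{thm:intro}
Let $n \geq 3$ and $X_i = w_i/C(w_i)$. Then
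\[
M_n(X_1,\ldots,X_n) = \sum_{T} \prod_{i=1}^n \Ov_{r_i(T)}(w_i) \prod_{I \in \mathcal{I}(T)} \widetilde{C}_{\# I}(w_I)\,,
\]
where:
\begin{itemize}
\item $T$ runs over the bicoloured trees with white vertices $1,\ldots,n$ and no black leaves, and $r_i(T)+1$ is the valency of the vertex $i$;
\item $\mathcal{I}(T)$ lists the sets of neighbours of the black vertices;
\item $\widetilde{C}_2(w_1,w_2) = C_2(w_1,w_2) + \frac{w_1w_2}{(w_1-w_2)^2}$, and $\widetilde{C}_m = C_m$ for $m \geq 3$;
\item $\Ov_r(w)$ is the differential operator \eqref{eq:Or}, which depends only on $C(w)$.
\end{itemize}
\end{theorem}

This formula is the leading order of the main theorem of \cite{BCGLS21}, recalled below as Theorem~\ref{thm:all}. That theorem holds in all genera. It concerns two partition functions satisfying the \emph{master relation} $Z = \mathsf{D}Z^{\vee}$, where $\mathsf{D}$ multiplies each Schur function by a product over the boxes of its diagram, and it expresses the $n$-point functions of $Z$ as sums over graphs weighted by those of $Z^{\vee}$. The purpose of this article is to give an elementary proof of both theorems.

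The original proof relies on two papers of Bychkov, Dunin-Barkowski, Kazarian and Shadrin. The $n$-point functions are written as expectation values of a Heisenberg field. The conjugate of this field by $\mathsf{D}$ is expressed through vertex operators, using the action of $\widehat{\mathfrak{gl}}_{\infty}$ on the Fock space \cite[Proposition 3.1]{BDKS22}. Normal ordering of products of these operators creates the graphs \cite[Section 2]{BDKS23}, and the outcome is then resummed. Shorter equivalent formulae were later found by Hock \cite{Hoc22a,Hoc22b} and by Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin \cite{ABDKS22}. To our knowledge, every existing derivation of these formulae from the master relation still passes through the vertex operator computation, which also underlies the recent extension \cite[Appendix B]{HLW26}. A direct combinatorial approach in genus $0$ was developed by Lionni \cite{Lio22}, and completed there for $n = 3$.

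\medskip

We leave the Heisenberg field aside and work with the kernels
\[
K_n[Z] = \det\Big(\frac{w_i}{\xi_i - \eta_j}\Big)_{i,j=1}^n \cdot Z\big|_{p_k = \sum_i (\xi_i^k - \eta_i^k)}\,,
\]
where $\xi_i = w_ie^{\hbar u_i/2}$ and $\eta_i = w_ie^{-\hbar u_i/2}$. The proof consists of three observations.
\begin{itemize}
\item The connected part $K_n^{\circ}[Z]$ is a sum over graphs, by the exponential formula. Its value on the diagonal $u = 0$ is the $n$-point function of $Z$ (Lemma~\ref{lem:graphs}).
\item Replacing $Z$ with $\mathsf{D}Z$ rescales the monomials of $K_n$, separately in each variable, by Giambelli's formula (Proposition~\ref{prop:rescale}).
\item On the diagonal, this rescaling becomes the differential operator of the theorem, by Lagrange inversion (Lemma~\ref{lem:lagrange}).
\end{itemize}
The two sides of the functional relation are thus one and the same kernel, read once from $Z$ and once from $Z^{\vee}$. There are no operators to conjugate or to reorder.

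Several ingredients come from earlier work. The expansion \eqref{eq:bordered} is a case of the determinantal formula of Moens and Van der Jeugt for supersymmetric Schur polynomials \cite{MVdJ03}. We derive it by the computation of Borodin, Olshanski and Strahov \cite[Proposition 2.2]{BOS06}. Readers familiar with free fermions will recognise $K_n$ as a $2n$-point function, on which operators like $\mathsf{D}$ are known to act diagonally \cite{OS01}. The work closest in spirit is \cite{ABDKS23}, where kernels of this type are shown to transform by formal Gaussian integrals. There the graph formula is the starting point, while here it is the conclusion. Finally, Lemma~\ref{lem:lagrange} and the treatment of $n = 1$ condense manipulations from \cite[Sections 4.4 and 6.2]{BDKS22}, which \cite{BCGLS21} credits to Kazarian. Our contribution is to see that the kernels reduce the whole theorem to Giambelli's formula. No result of these papers is assumed: the identities that we use are listed in Section~\ref{sec:schur}.

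Section~\ref{sec:prelim} fixes notation and identifies the master relation with the convolution. The theorems are stated in Section~\ref{sec:statements} and proved in Section~\ref{sec:proof}. Section~\ref{sec:gue} contains an example.

\section{Partition functions and convolution on partitioned permutations}
\label{sec:prelim}

\subsection{Schur functions}\label{sec:schur}

Let $R$ be a commutative $\mathbb{Q}$-algebra, and let $\mathcal{F}$ be the algebra of formal series in $p_1,p_2,\ldots$ with coefficients in $R(\!(\hbar)\!)$. For a permutation $\sigma \in S(d)$ of $[d] = \{1,\ldots,d\}$ with cycle lengths $k_1,\ldots,k_n$, put $p_{\sigma} = p_{k_1}\cdots p_{k_n}$. The Schur function of a partition $\lambda \vdash d$ is
\[
s_{\lambda}(p) = \frac{1}{d!}\sum_{\sigma \in S(d)} \chi_{\lambda}(\sigma)\,p_{\sigma}\,,
\]
where $\chi_{\lambda}$ is the irreducible character. Each element of $\mathcal{F}$ is a unique, possibly infinite, linear combination of Schur functions. We write $\lambda = (a_1,\ldots,a_r|b_1,\ldots,b_r)$ in Frobenius notation, that is $a_t = \lambda_t - t$ and $b_t = \lambda'_t - t$, where $r$ is the length of the diagonal.

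We use the following classical identities \cite[Chapter I]{Mac95}. They are Cauchy's identity (\S 4), the generating series of hooks (\S 3, Example 14), Giambelli's formula (\S 3, Example 9) and Cauchy's determinant (\S 4, Example 6):
\begin{align}
\sum_{\lambda} s_{\lambda}(q)\,s_{\lambda}(p) &= \exp\Big(\sum_{k \geq 1} \frac{q_kp_k}{k}\Big)\,, \label{eq:cauchy}\\
\exp\Big(\sum_{k \geq 1} \frac{q_k(\xi^k - \eta^k)}{k}\Big) &= 1 + (\xi - \eta)\sum_{a,b \geq 0} s_{(a|b)}(q)\,\xi^a(-\eta)^b\,, \label{eq:hooks}\\
s_{(a_1,\ldots,a_r|b_1,\ldots,b_r)} &= \det\big(s_{(a_t|b_{t'})}\big)_{t,t'=1}^r\,, \label{eq:giambelli}\\
\det\Big(\frac{1}{\xi_i - \eta_j}\Big)_{i,j=1}^n &= \prod_{i=1}^n \frac{1}{\xi_i - \eta_i}\,\prod_{i<j}\frac{(\xi_i - \xi_j)(\eta_i - \eta_j)}{(\xi_i - \eta_j)(\eta_i - \xi_j)}\,. \label{eq:cauchydet}
\end{align}
For the link with partitioned permutations we also need the hook-content formula (\S 3, Example 4, together with the hook length formula):
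\begin{equation}\label{eq:content}
s_{\lambda}\big|_{p_1 = p_2 = \cdots = N} = \frac{\chi_{\lambda}(\mathrm{id})}{d!}\prod_{(i,j) \in \lambda}(N + j - i)\,.
\end{equation}

\begin{definition}
The operator $\mathsf{D}$ acts linearly on $\mathcal{F}$ by $\mathsf{D}s_{\lambda} = D_{\lambda}s_{\lambda}$, where
\begin{equation}\label{eq:Dlambda}
D_{\lambda} = \prod_{(i,j) \in \lambda}\big(1 + \hbar(j - i)\big) = \prod_{t=1}^r\,\prod_{c = -b_t}^{a_t}(1 + \hbar c)\,.
\end{equation}
\end{definition}

The second expression is obtained by cutting $\lambda$ into its diagonal hooks.

\subsection{Partition functions}

A \emph{partition function} is an element $Z \in \mathcal{F}$ with constant term $1$. It can be written uniquely as
\begin{equation}\label{eq:F}
Z = \exp\bigg(\sum_{n \geq 1}\frac{1}{n!}\sum_{k_1,\ldots,k_n \geq 1} F_{k_1,\ldots,k_n}\prod_{i=1}^n \frac{p_{k_i}}{k_i}\bigg)
\end{equation}
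with symmetric coefficients $F_{k_1,\ldots,k_n} \in R(\!(\hbar)\!)$. We call it \emph{topological} if
\[
F_{k_1,\ldots,k_n} = \sum_{g \in \frac{1}{2}\mathbb{Z}_{\geq 0}} \hbar^{2g-2+n}F_{g;k_1,\ldots,k_n}\,,\qquad F_{g;k_1,\ldots,k_n} \in R\,.
\]
The usual case is the one where only integer genera $g$ occur. Half-integers are allowed in \cite[Section 5.4]{BCGLS21}, and they require no change in our proof.

\subsection{The master relation as a convolution}

Let $P(d)$ be the lattice of set partitions of $[d]$, with join $\vee$ and maximum $\mathbf{1}_d$. Let $\mathbf{0}_{\alpha}$ be the partition into cycles of $\alpha \in S(d)$. A \emph{partitioned permutation} is a pair $(\mathcal{A},\alpha)$ with $\mathcal{A} \geq \mathbf{0}_{\alpha}$. The colengths are
\[
|\alpha| = d - \#\mathbf{0}_{\alpha}\,,\qquad |(\mathcal{A},\alpha)| = d + \#\mathbf{0}_{\alpha} - 2\,\#\mathcal{A}\,.
\]
A \emph{multiplicative} function $f$ is specified by symmetric coefficients $f_{k_1,\ldots,k_n}$. Its value $f(\mathcal{A},\alpha)$ is the product, over the blocks of $\mathcal{A}$, of the coefficient indexed by the lengths of the cycles of $\alpha$ in that block. The \emph{extended convolution} with the zeta function is
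\begin{equation}\label{eq:conv}
(\zeta_{\hbar} \circledast f)(\mathcal{C},\gamma) = \sum_{\substack{\alpha\beta = \gamma,\ \mathcal{B} \geq \mathbf{0}_{\beta} \\ \mathbf{0}_{\alpha} \vee \mathcal{B} = \mathcal{C}}} \hbar^{|\alpha|}f(\mathcal{B},\beta)\,.
\end{equation}
It is multiplicative, since the sum is invariant under relabelling and factorises over the blocks of $\mathcal{C}$. The \emph{convolution} $\zeta \ast f$ of \cite{CMSS07} is the same sum without the factor $\hbar^{|\alpha|}$, restricted to the terms with $|\alpha| + |(\mathcal{B},\beta)| = |(\mathcal{C},\gamma)|$. Moments $f$ and free cumulants $f^{\vee}$ are by definition related by $f = \zeta \ast f^{\vee}$.

For a partition function $Z$, let $\Phi_Z$ be the multiplicative function with coefficients $\hbar^{k_1 + \cdots + k_n}F_{k_1,\ldots,k_n}$. The next lemma is from \cite[Section 2.6]{BCGLS21}. We give a direct proof.

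\begin{lemma}\label{lem:conv}
For two partition functions, $Z = \mathsf{D}Z^{\vee}$ holds if and only if $\Phi_Z = \zeta_{\hbar} \circledast \Phi_{Z^{\vee}}$.
\end{lemma}

\begin{proof}
Write $Z = \sum_{d}\frac{\hbar^{-d}}{d!}\sum_{\gamma \in S(d)} Z(\gamma)p_{\gamma}$, where $Z(\gamma)$ is a class function. If $\gamma$ has cycle lengths $k_1,\ldots,k_n$, then $Z(\gamma)$ is the constant term of $\hbar^d\prod_i (k_i\partial_{p_{k_i}})Z$. Differentiating \eqref{eq:F} gives
\begin{equation}\label{eq:moment}
Z(\gamma) = \sum_{\mathcal{C} \geq \mathbf{0}_{\gamma}}\Phi_Z(\mathcal{C},\gamma)\,.
\end{equation}
By induction on $n$, these equations determine the multiplicative function $\Phi_Z$.

The element $\sum_{\alpha}\hbar^{|\alpha|}\alpha$ is central in the group algebra of $S(d)$. By Schur's lemma and \eqref{eq:content}, it acts in the representation $\lambda$ by the scalar
\[
\sum_{\alpha}\hbar^{|\alpha|}\frac{\chi_{\lambda}(\alpha)}{\chi_{\lambda}(\mathrm{id})} = \frac{\hbar^d\,d!}{\chi_{\lambda}(\mathrm{id})}\,s_{\lambda}\big|_{p_k = 1/\hbar} = D_{\lambda}\,.
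\]
Hence $\sum_{\alpha\beta = \gamma}\hbar^{|\alpha|}\chi_{\lambda}(\beta) = D_{\lambda}\chi_{\lambda}(\gamma)$. By linearity, and then by \eqref{eq:moment} for $Z^{\vee}$,
\[
(\mathsf{D}Z^{\vee})(\gamma) = \sum_{\alpha\beta = \gamma}\hbar^{|\alpha|}Z^{\vee}(\beta) = \sum_{\mathcal{C} \geq \mathbf{0}_{\gamma}}(\zeta_{\hbar} \circledast \Phi_{Z^{\vee}})(\mathcal{C},\gamma)\,.
\]
Therefore $\Phi_{\mathsf{D}Z^{\vee}} = \zeta_{\hbar} \circledast \Phi_{Z^{\vee}}$.
\end{proof}

\section{The functional relations}\label{sec:statements}

\subsection{\texorpdfstring{$n$-point functions}{n-point functions}}

The $n$-point functions of a partition function $Z$, and their shifted versions, are
\begin{align*}
G_n(X_1,\ldots,X_n) &= \delta_{n,1}\hbar^{-1} + \sum_{k_1,\ldots,k_n \geq 1}F_{k_1,\ldots,k_n}X_1^{k_1}\cdots X_n^{k_n}\,,\\
\Gt_n(X_1,\ldots,X_n) &= G_n(X_1,\ldots,X_n) + \delta_{n,2}\,\frac{X_1X_2}{(X_1 - X_2)^2}\,.
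\end{align*}
If $Z$ is topological, $G_{g,n}$ and $\Gt_{g,n}$ denote their coefficients of $\hbar^{2g-2+n}$. A superscript $\vee$ indicates that an object is attached to $Z^{\vee}$.

Rational functions are expanded in the sector $|w_1| < \cdots < |w_n|$, and likewise for the $X_i$. More precisely, we compute in the ring
\[
\mathcal{R}_n = R[u_1^{\pm 1},\ldots,u_n^{\pm 1}](\!(\hbar)\!)\llbracket w_1/w_2,\ldots,w_{n-1}/w_n,w_n\rrbracket\,.
\]
A change of variables $X_i = w_i(1 + O(w_i))$ identifies it with the analogous ring in the $X_i$. We call a series \emph{regular} if it contains no negative power of any $u_i$.

\subsection{Main formulae}

\begin{definition}[Graphs]
Let $\mathcal{G}_n$ be the set of connected bipartite graphs, with multiple edges allowed, whose white vertices are labelled by $[n]$ and whose unlabelled black vertices have valency at least $2$.
\end{definition}

A black vertex is described by the multiset $I$ of its neighbours, and $\mathcal{I}(\Gamma)$ is the list of these multisets. Let $I!$ be the product of the factorials of the multiplicities in $I$. If $I$ occurs $m_I$ times in $\mathcal{I}(\Gamma)$, and $b_1$ denotes the first Betti number, then
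\begin{equation}\label{eq:aut}
\#\Aut(\Gamma) = \prod_I m_I!\,(I!)^{m_I}\,,\qquad \sum_{I \in \mathcal{I}(\Gamma)}(\#I - 1) = n - 1 + b_1(\Gamma)\,.
\end{equation}
The set $\mathcal{G}_1$ includes the graph without black vertices.

\begin{definition}[Black vertices]\label{def:black}
Let $\varsigma(z) = \frac{\sinh(z/2)}{z/2}$ and $\mathsf{S}_i = \hbar u_i\,\varsigma(\hbar u_iw_i\partial_{w_i})$. Given a partition function, the weight of a non-empty multiset $I = \{i_1,\ldots,i_m\}$ is
\[
\mathsf{c}(I) = \sum_{k_1,\ldots,k_m \geq 1}F_{k_1,\ldots,k_m}\prod_{l=1}^m \mathsf{S}_{i_l}\big(w_{i_l}^{k_l}\big)\,,
\]
to which we add $\mathsf{S}_i\mathsf{S}_j\frac{w_iw_j}{(w_i - w_j)^2}$ when $I = \{i,j\}$ with $i \neq j$.
\end{definition}

For $m \geq 2$ this amounts to applying one operator $\mathsf{S}$ to each argument of $\Gt_m$ before any arguments are identified, with the shift omitted for $I = \{j,j\}$. For $m = 1$ we have $\mathsf{c}(\{i\}) = \mathsf{S}_i(G_1(w_i) - \hbar^{-1})$.

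\begin{definition}[White vertices]
Given a topological partition function $Z^{\vee}$, set
\begin{equation}\label{eq:change}
C(w) = G^{\vee}_{0,1}(w)\,,\qquad X = \frac{w}{C(w)}\,,\qquad P(w) = \frac{\dd\ln w}{\dd\ln X}\,,
\end{equation}
so that $X\partial_X = P(w)\,w\partial_w$. For $r \geq 0$, let
\[
Q_r(v,y) = \Big(\partial_y + \frac{v}{y}\Big)^r\exp\bigg(v\,\frac{\varsigma(\hbar v\partial_y)}{\varsigma(\hbar\partial_y)}\ln y - v\ln y\bigg) \in \mathbb{Q}[v,y^{-1}]\llbracket\hbar^2\rrbracket\,.
\]
The weight of the $i$-th white vertex is the operator $\Ov(w_i)\Psi = \mathsf{L}_i(V_i\Psi)$, where
\begin{align*}
\mathsf{L}_i\Psi &= \sum_{m,r \geq 0}(X_i\partial_{X_i})^m\Big(P(w_i)\cdot[v^m]\,Q_r(v,C(w_i))\cdot[u_i^r]\,\Psi\Big)\,,\\
V_i &= \frac{\exp\big(\mathsf{c}^{\vee}(\{i\}) - u_i(C(w_i) - 1)\big)}{\hbar u_i\,\varsigma(\hbar u_i)}\,.
\end{align*}
\end{definition}

We can now state the main theorem of \cite[Section 3.2]{BCGLS21}.

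\begin{theorem}\label{thm:all}
Let $Z^{\vee}$ be a topological partition function and $Z = \mathsf{D}Z^{\vee}$. Then $Z$ is topological, and it has integer genera if $Z^{\vee}$ does. With $X_i = w_i/C(w_i)$ we have
\begin{equation}\label{eq:unstable}
G_{0,1}(X_1) = C(w_1)\,,\qquad \Gt_{0,2}(X_1,X_2) = P(w_1)P(w_2)\,\Gt^{\vee}_{0,2}(w_1,w_2)\,,
\end{equation}
and for every $(g,n) \neq (0,1)$:
\begin{multline}\label{eq:main}
\Gt_{g,n}(X_1,\ldots,X_n) = \delta_{n,1}\Delta_g^{\vee}(X_1)\\
+ [\hbar^{2g-2+n}]\sum_{\Gamma \in \mathcal{G}_n}\frac{1}{\#\Aut(\Gamma)}\prod_{i=1}^n\Ov(w_i)\prod_{I \in \mathcal{I}(\Gamma)}\mathsf{c}^{\vee}(I)\,,
\end{multline}
where
\[
\Delta_g^{\vee}(X) = [\hbar^{2g}]\sum_{m \geq 0}(X\partial_X)^m\Big([v^{m+1}]\,Q_0(v,C(w))\cdot X\partial_XC(w)\Big)\,.
\]
\end{theorem}

At leading order in $\hbar$, the coefficient of $[u^r]$ in $\mathsf{L}$ is the operator
\begin{equation}\label{eq:Or}
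\Ov_r(w) = \sum_{m \geq 0}(X\partial_X)^m\,P(w)\cdot[v^m]\Big(\partial_y + \frac{v}{y}\Big)^r\cdot 1\,\Big|_{y = C(w)}\,.
\end{equation}
For a multiplicative function $f$ with values in $R$, put
\[
G_{0,n}(X_1,\ldots,X_n) = \delta_{n,1} + \sum_{k_1,\ldots,k_n \geq 1} f_{k_1,\ldots,k_n}X_1^{k_1}\cdots X_n^{k_n}\,.
\]
The following is Theorem~\ref{thm:intro}, with $M_n = G_{0,n}$ and $C_n = G^{\vee}_{0,n}$.

\begin{theorem}\label{thm:zero}
Let $f,f^{\vee}$ be multiplicative functions with values in $R$ such that $f = \zeta \ast f^{\vee}$. Then \eqref{eq:unstable} holds, and for $n \geq 3$:
\[
G_{0,n}(X_1,\ldots,X_n) = \sum_{T}\prod_{i=1}^n\Ov_{r_i(T)}(w_i)\prod_{I \in \mathcal{I}(T)}\Gt^{\vee}_{0,\#I}(w_I)\,,
\]
where $T$ runs over the trees in $\mathcal{G}_n$, and $r_i(T)+1$ is the valency of the $i$-th white vertex.
\end{theorem}

\section{Proof of the main results}\label{sec:proof}

\subsection{The kernels}

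Put $\xi_i = w_ie^{\hbar u_i/2}$ and $\eta_i = w_ie^{-\hbar u_i/2}$. These variables are chosen so that
\begin{equation}\label{eq:S}
\frac{w_i}{\xi_i - \eta_i} = \frac{1}{\hbar u_i\,\varsigma(\hbar u_i)}\,,\qquad \mathsf{S}_i(w_i^k) = \frac{\xi_i^k - \eta_i^k}{k}\quad (k \neq 0)\,.
\end{equation}

\begin{definition}
The $n$-th \emph{kernel} of $Z \in \mathcal{F}$ is
\[
K_n[Z] = \det\Big(\frac{w_i}{\xi_i - \eta_j}\Big)_{i,j=1}^n\cdot Z\big|_{p_k = \sum_{i=1}^n(\xi_i^k - \eta_i^k)} \in \mathcal{R}_n\,.
\]
If $Z$ is a partition function, its \emph{connected kernel} is
\begin{equation}\label{eq:connected}
K_n^{\circ}[Z] = \prod_{i=1}^n\frac{e^{\mathsf{c}(\{i\})}}{\hbar u_i\,\varsigma(\hbar u_i)}\sum_{\Gamma \in \mathcal{G}_n}\frac{\prod_{I \in \mathcal{I}(\Gamma)}\mathsf{c}(I)}{\#\Aut(\Gamma)}\,.
\end{equation}
For $J \subseteq [n]$, we write $K_J^{\circ}$ for $K^{\circ}_{\#J}$ in the variables $(u_j,w_j)_{j \in J}$, taken in increasing order.
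\end{definition}

The sum over graphs converges in $\mathcal{R}_n$, because $\mathsf{c}(I)$ has no constant term and, apart from the shift, has total degree at least $\#I$ in the $w_i$.

\begin{lemma}\label{lem:graphs}
For any partition function $Z$:
\begin{itemize}
\item[(i)] $K_n[Z] = \sum_{\mathcal{J} \in P(n)}\prod_{J \in \mathcal{J}}K_J^{\circ}[Z]$.
\item[(ii)] The series $K_n^{\circ}[Z] - \delta_{n,1}(\hbar u_1)^{-1}$ is regular, and its value at $u = 0$ is $\Gt_n(w_1,\ldots,w_n) - \delta_{n,1}\hbar^{-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $i < j$, expanding in $w_i/w_j$ and using \eqref{eq:S} gives
\begin{align*}
\ln\frac{(\xi_i - \xi_j)(\eta_i - \eta_j)}{(\xi_i - \eta_j)(\eta_i - \xi_j)} &= -\sum_{k \geq 1}\frac{(\xi_i^k - \eta_i^k)(\xi_j^{-k} - \eta_j^{-k})}{k}\\
&= \mathsf{S}_i\mathsf{S}_j\sum_{k \geq 1}k\,w_i^kw_j^{-k} = \mathsf{S}_i\mathsf{S}_j\,\frac{w_iw_j}{(w_i - w_j)^2}\,.
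\end{align*}
This is the shift in Definition~\ref{def:black}. In \eqref{eq:F}, the substitution replaces $p_k/k$ with $\sum_i\mathsf{S}_i(w_i^k)$, and a multiset $I$ of size $m$ arises from $m!/I!$ sequences of indices. So \eqref{eq:cauchydet} yields
\[
K_n[Z] = \prod_{i=1}^n\frac{1}{\hbar u_i\,\varsigma(\hbar u_i)}\cdot\exp\bigg(\sum_{I \neq \emptyset}\frac{\mathsf{c}(I)}{I!}\bigg)\,.
\]
Expand the exponentials of the terms with $\#I \geq 2$. By \eqref{eq:aut}, we obtain the right-hand side of \eqref{eq:connected} with the sum extended to possibly disconnected graphs. Sorting these graphs by connected components proves (i).

Each edge at the white vertex $i$ carries a factor $\mathsf{S}_i = \hbar u_i + O(u_i^3)$, while the vertex itself carries $(\hbar u_i)^{-1}(1 + O(u_i))$. If $n \geq 2$, every white vertex has an edge, so $K_n^{\circ}$ is regular. At $u = 0$, a graph contributes only if all its white vertices are univalent. The only such connected graph has a single black vertex $I = [n]$, and it contributes $\Gt_n$. If $n = 1$, the sum over graphs is $1 + O(u_1^2)$, whence $K_1^{\circ} = (\hbar u_1)^{-1} + G_1(w_1) - \hbar^{-1} + O(u_1)$.
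\end{proof}

\subsection{The master relation rescales the kernels}

For $k \geq 0$, let
\[
\phi_k(y) = \prod_{j=1}^k\Big(y + \hbar\big(j - \tfrac{k+1}{2}\big)\Big)\,,\qquad \phi_{-k}(y) = \frac{1}{\phi_k(y)}\,.
\]
Let $\mathsf{B}_i$ be the operator that acts on the coefficient of $w_i^k$ by $\phi_k(1 + \partial_{u_i})$, for each $k \in \mathbb{Z}$. Here $\phi_k(1 + \partial_{u_i})$ is expanded as a power series in $\hbar$ and $\partial_{u_i}$, so it acts on polynomials in $u_i$. Since $\phi_0 = 1$, the operator $\mathsf{B}_i$ is defined on all series in which negative powers of $u_i$ occur only in degree $0$ in $w_i$. By Lemma~\ref{lem:graphs}, this includes $K_n$ and $K_n^{\circ}$.

Define $\rho(c)$ for $c \in \mathbb{Z}$ by $\rho(0) = 1$ and $\rho(c)/\rho(c-1) = 1 + \hbar c$. For all $a,b \in \mathbb{Z}$ we have
\begin{equation}\label{eq:eigen}
\mathsf{B}_i\big(w_i\,\xi_i^a\eta_i^b\big) = \frac{\rho(a)}{\rho(-b-1)}\,w_i\,\xi_i^a\eta_i^b\,.
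\end{equation}
Indeed, $w_i\xi_i^a\eta_i^b = w_i^ke^{\hbar u_i(a-b)/2}$ with $k = a+b+1$, so the eigenvalue is $\phi_k(1 + \hbar\frac{a-b}{2})$. This equals $\prod_{c=-b}^{a}(1 + \hbar c)$ if $k \geq 0$, and $\prod_{c=a+1}^{-b-1}(1 + \hbar c)^{-1}$ if $k < 0$.

\begin{proposition}\label{prop:rescale}
For any partition function $Z$,
\[
K_n[\mathsf{D}Z] = \mathsf{B}_1\cdots\mathsf{B}_n\,K_n[Z]\,,\qquad K^{\circ}_n[\mathsf{D}Z] = \mathsf{B}_1\cdots\mathsf{B}_n\,K^{\circ}_n[Z]\,.
\]
\end{proposition}

\begin{proof}
The map $K_n$ is linear, and $K_n[s_{\lambda}]$ is homogeneous of degree $|\lambda|$ in the $w_i$. So for the first identity it is enough to show that $K_n[s_{\lambda}]$ is an eigenvector of $\mathsf{B}_1\cdots\mathsf{B}_n$ with eigenvalue $D_{\lambda}$.

Put $H(x) = \exp(\sum_k q_kx^k/k)$. By \eqref{eq:cauchy} and \eqref{eq:hooks},
\begin{align*}
\sum_{\lambda}s_{\lambda}(q)\,K_n[s_{\lambda}] &= \det\bigg(\frac{w_i}{\xi_i - \eta_j}\,\frac{H(\xi_i)}{H(\eta_j)}\bigg)\\
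&= w_1\cdots w_n\det\bigg(\frac{1}{\xi_i - \eta_j} + \sum_{a,b \geq 0}\xi_i^a\,s_{(a|b)}(q)\,(-\eta_j)^b\bigg)\,.
\end{align*}
Expand the determinant of this sum of two matrices into products of complementary minors, and apply the Cauchy--Binet formula to the minors of the second matrix. The variables $q$ then appear only through minors of the matrix $(s_{(a|b)}(q))_{a,b \geq 0}$. By \eqref{eq:giambelli}, these minors are exactly the Schur functions. Comparing the coefficients of $s_{\lambda}(q)$ for $\lambda = (a_1,\ldots,a_r|b_1,\ldots,b_r)$, we get
\begin{equation}\label{eq:bordered}
K_n[s_{\lambda}] = w_1\cdots w_n\sum_{\substack{I,J \subseteq [n]\\ \#I = \#J = r}}\pm\det_{\substack{i \notin I\\ j \notin J}}\Big(\frac{1}{\xi_i - \eta_j}\Big)\det_{\substack{i \in I\\ t \in [r]}}\big(\xi_i^{a_t}\big)\det_{\substack{j \in J\\ t \in [r]}}\big(\eta_j^{b_t}\big)\,.
\end{equation}

Consider one term in the full expansion of these determinants. Each of the $2n$ variables $\xi_i,\eta_j$ occurs in exactly one of its factors. By \eqref{eq:eigen}, we may therefore compute the eigenvalue factor by factor.
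\begin{itemize}
\item A factor $w_i/(\xi_i - \eta_i)$ has degree $0$ in $w_i$, so $\mathsf{B}_i$ fixes it.
\item A factor $1/(\xi_i - \eta_j)$ with $i \neq j$ expands into monomials $\xi_i^a\eta_j^{-a-1}$, whichever of $i,j$ is larger. Each of them contributes $\rho(a)/\rho(a) = 1$.
\item The powers $\xi^{a_t}$ and $\eta^{b_t}$ together contribute $\prod_t\rho(a_t)/\rho(-b_t-1)$, which is $D_{\lambda}$ by \eqref{eq:Dlambda}.
\end{itemize}
This proves the first identity.

The operator $\mathsf{B}_i$ involves only the variables $(u_i,w_i)$. Hence Lemma~\ref{lem:graphs}(i) turns the first identity into
\[
\sum_{\mathcal{J} \in P(n)}\prod_{J \in \mathcal{J}}K_J^{\circ}[\mathsf{D}Z] = \sum_{\mathcal{J} \in P(n)}\prod_{J \in \mathcal{J}}\Big(\prod_{j \in J}\mathsf{B}_j\Big)K_J^{\circ}[Z]\,,
\]
and the second identity follows by induction on $n$.
\end{proof}

\subsection{Restriction to the diagonal}

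We work with one pair of variables $(u,w)$ and drop the index. For a regular series $A$, let $\mathsf{E}A$ be the value of $\mathsf{B}A$ at $u = 0$, with $w$ renamed $X$:
\[
\mathsf{E}A = \sum_{k \in \mathbb{Z}}X^k\,[w^k]\,\phi_k(1 + \partial_u)A\big|_{u=0}\,.
\]

\begin{lemma}\label{lem:lagrange}
Let $\Psi$ be a Laurent series in $w$ with coefficients in $R[u](\!(\hbar)\!)$. Under the change of variables \eqref{eq:change},
\[
\mathsf{E}\big(e^{u(C(w)-1)}\Psi\big) = \mathsf{L}\Psi\,.
\]
\end{lemma}

\begin{proof}
The expression $k\varsigma(kz)/\varsigma(z)$ is odd in $k$, and equals $\sum_{j=1}^ke^{(j - \frac{k+1}{2})z}$ for $k \geq 0$. Taking $z = \hbar\partial_y$ and applying it to $\ln y$, we find $\phi_k(y) = y^kQ_0(k,y)$ for all $k \in \mathbb{Z}$. Hence $\phi_k^{(r)}(y) = y^kQ_r(k,y)$. Moving $e^{u(C-1)}$ to the left of $\partial_u$ replaces $1 + \partial_u$ with $C + \partial_u$, so
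\[
[X^k]\,\mathsf{E}\big(e^{u(C-1)}\Psi\big) = [w^k]\,\phi_k(C + \partial_u)\Psi\big|_{u=0} = [w^k]\,C^k\sum_{r \geq 0}Q_r(k,C)\,[u^r]\Psi\,.
\]
For any Laurent series $A(w)$, changing variables in a residue gives Lagrange's formula
\[
[w^k]\,C^kA = \operatorname{Res}\,X^{-k}A\,\frac{\dd w}{w} = [X^k]\,PA\,.
\]
Finally, write $Q_r(k,C) = \sum_m k^m\,[v^m]Q_r(v,C)$, and note that $X\partial_X$ multiplies the coefficient of $X^k$ by $k$. The result is $[X^k]\,\mathsf{L}\Psi$.
\end{proof}

Neither side of the lemma lowers the order in $w$ or in $\hbar$. It can therefore be applied to a regular element of $\mathcal{R}_n$ monomial by monomial, in each variable.

\subsection{All genera: proof of Theorem~\ref{thm:all}}\label{sec:allproof}

By \eqref{eq:connected} and the definition of $V_i$,
\[
K_n^{\circ}[Z^{\vee}] = \prod_{i=1}^ne^{u_i(C(w_i)-1)}\cdot\Psi_n\,,\qquad \Psi_n \coloneqq \prod_{i=1}^nV_i\sum_{\Gamma \in \mathcal{G}_n}\frac{\prod_{I \in \mathcal{I}(\Gamma)}\mathsf{c}^{\vee}(I)}{\#\Aut(\Gamma)}\,.
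\]
The sum over graphs in \eqref{eq:main} is $\mathsf{L}_1\cdots\mathsf{L}_n\Psi_n$. For $n \geq 2$, the series $\Psi_n$ is regular. Applying Lemma~\ref{lem:graphs}(ii) to $Z$, then Proposition~\ref{prop:rescale}, then Lemma~\ref{lem:lagrange}, we obtain
\begin{equation}\label{eq:n2}
\Gt_n(X_1,\ldots,X_n) = \mathsf{E}_1\cdots\mathsf{E}_n\,K_n^{\circ}[Z^{\vee}] = \mathsf{L}_1\cdots\mathsf{L}_n\Psi_n\,.
\end{equation}

For $n = 1$ we first subtract the pole $(\hbar u)^{-1}$, which is fixed by $\mathsf{B}$ and annihilated by $\mathsf{L}$. We have
\[
K_1^{\circ}[Z^{\vee}] - \frac{1}{\hbar u} = e^{u(C-1)}\Big(\Psi_1 - \frac{1}{\hbar u}\Big) + \frac{e^{u(C-1)} - 1}{\hbar u}\,,
\]
where all three terms are regular. The same three steps give
\[
G_1(X) - \hbar^{-1} = \mathsf{L}\Psi_1 + \hbar^{-1}U(X)\,,\qquad U \coloneqq \mathsf{E}\Big(\frac{e^{u(C-1)} - 1}{u}\Big)\,.
\]
To compute $U$, use $X\partial_X\mathsf{E} = \mathsf{E}\,w\partial_w$, Lemma~\ref{lem:lagrange} and $Q_0(0,y) = 1$:
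\[
X\partial_XU = \mathsf{E}\big(e^{u(C-1)}\,w\partial_wC\big) = \mathsf{L}(w\partial_wC) = X\partial_X\Big(C + \sum_{g \geq 1}\hbar^{2g}\Delta_g^{\vee}\Big)\,.
\]
The series $U$, $C - 1$ and $\Delta_g^{\vee}$ all vanish at $X = 0$. Therefore
\begin{equation}\label{eq:n1}
G_1(X) = \hbar^{-1}C(w) + \sum_{g \geq 1}\hbar^{2g-1}\Delta_g^{\vee}(X) + \mathsf{L}\Psi_1\,.
\end{equation}

It remains to read off the powers of $\hbar$. As $Z^{\vee}$ is topological,
\begin{equation}\label{eq:orders}
V_i = \frac{1 + O(\hbar)}{\hbar u_i}\,,\qquad \mathsf{c}^{\vee}(I) = O(\hbar^{2\#I-2})\,.
\end{equation}
By \eqref{eq:aut}, a graph $\Gamma$ contributes $O(\hbar^{n-2+2b_1(\Gamma)})$ to $\Psi_n$. Hence $G_n = O(\hbar^{n-2})$, so $Z$ is topological. If $Z^{\vee}$ has integer genera, then $\mathsf{L}_i$ and $\mathsf{c}^{\vee}(I)$ are even in $\hbar$ while $V_i$ is odd, so $Z$ has integer genera as well. Extracting coefficients in \eqref{eq:n2} and \eqref{eq:n1} gives \eqref{eq:main}.

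Since $\Psi_1 - (\hbar u)^{-1} = O(\hbar^0)$, the order $\hbar^{-1}$ of \eqref{eq:n1} is the first relation in \eqref{eq:unstable}. The only tree in $\mathcal{G}_2$ gives $\Psi_2 = \Gt^{\vee}_{0,2} + O(\hbar)$, and $\Ov_0 = P$, which proves the second one. \qed

\subsection{Genus 0: proof of Theorem~\ref{thm:zero}}

Let $Z^{\vee}$ be the topological partition function with $F^{\vee}_{k_1,\ldots,k_n} = \hbar^{n-2}f^{\vee}_{k_1,\ldots,k_n}$, and let $Z = \mathsf{D}Z^{\vee}$. Then
\[
\Phi_{Z^{\vee}}(\mathcal{B},\beta) = \hbar^{|(\mathcal{B},\beta)|}f^{\vee}(\mathcal{B},\beta)\,.
\]
By Lemma~\ref{lem:conv} and \eqref{eq:conv}, the coefficient of $\hbar^{|(\mathcal{C},\gamma)|}$ in $\Phi_Z(\mathcal{C},\gamma)$ is $(\zeta \ast f^{\vee})(\mathcal{C},\gamma)$. Take $\mathcal{C} = \mathbf{1}_d$ and $\gamma$ with cycle lengths $k_1,\ldots,k_n$, so that $|(\mathcal{C},\gamma)| = d + n - 2$. We get $F_{0;k_1,\ldots,k_n} = f_{k_1,\ldots,k_n}$. Thus $f$ and $Z$ have the same series $G_{0,n}$, and Theorem~\ref{thm:all} applies.

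Only trees contribute to $\Psi_n$ at order $\hbar^{n-2}$, and they have neither multiple edges nor automorphisms. By \eqref{eq:orders}, for $n \geq 2$,
\begin{equation}\label{eq:trees}
[\hbar^{n-2}]\,\Psi_n = \sum_T\prod_{i=1}^nu_i^{r_i(T)}\prod_{I \in \mathcal{I}(T)}\Gt^{\vee}_{0,\#I}(w_I)\,.
\end{equation}
Since $\mathsf{L}_i = \sum_r\Ov_r(w_i)\,[u_i^r] + O(\hbar^2)$, the theorem follows from \eqref{eq:n2}. \qed

\begin{remark}
The identities of Theorem~\ref{thm:zero} are polynomial in the $f^{\vee}_{k_1,\ldots,k_n}$ with integer coefficients. They therefore hold over any commutative ring.
\end{remark}

\subsection{Coefficient-wise and dual formulations}

The two variants of the relations given in \cite[Sections 4.3 and 4.4]{BCGLS21} follow from the same argument.

For the first one, stop at the first equality in \eqref{eq:n2} and keep the leading order in $\hbar$. Then $\phi_k(1 + \partial_u)$ becomes $(1 + \partial_u)^k$, which at $u = 0$ sends $u^r$ to $r!\binom{k}{r}$. Combining this with \eqref{eq:trees}, we get for $n \geq 2$ and $k_1,\ldots,k_n \geq 1$:
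\[
f_{k_1,\ldots,k_n} = [w_1^{k_1}\cdots w_n^{k_n}]\sum_T\frac{1}{\#\Aut(T)}\prod_{i=1}^nr_i(T)!\binom{k_i}{r_i(T)}\prod_{I \in \mathcal{I}(T)}\big(\Gt^{\vee}_{0,\#I}(w_I) - \delta_{\#I,1}\big)\,.
\]
Here the trees may have black leaves, which come from expanding $e^{u_i(C(w_i)-1)}$.

For the second one, invert Proposition~\ref{prop:rescale}. The operator $\mathsf{B}_i^{-1}$ is obtained by replacing $\phi_k$ with $\phi_{-k}$, and $\phi_{-k}^{(r)}(y) = y^{-k}Q_r(-k,y)$. Lemma~\ref{lem:lagrange} and Section~\ref{sec:allproof} then apply with the roles of $(Z,X)$ and $(Z^{\vee},w)$ exchanged, with $Q_r(-v,y)$ in place of $Q_r(v,y)$, and with the change of variables $w = X\,G_{0,1}(X)$. This expresses free cumulants in terms of moments.

\section{Example: the GUE}\label{sec:gue}

Proposition~\ref{prop:rescale} can be used directly for computations. The GUE of size $N = 1/\hbar$ corresponds to $Z^{\vee} = \exp(p_2/2\hbar)$. The term of degree $4$ in its first kernel is
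\[
\frac{w\,(\xi^2 - \eta^2)^2}{8\hbar^2(\xi - \eta)} = \frac{w}{8\hbar^2}\big(\xi^3 + \xi^2\eta - \xi\eta^2 - \eta^3\big)\,.
\]
We multiply each monomial $w\xi^a\eta^b$ by $\prod_{c=-b}^a(1 + \hbar c)$ and set $\xi = \eta = w$. This gives
\[
[X^4]\,G_1(X) = \frac{2(1+\hbar)^2(1+2\hbar) - 2(1-\hbar)^2(1-2\hbar)}{8\hbar^2} = \frac{2}{\hbar} + \hbar\,,
\]
which is the familiar fourth moment $\mathbb{E}[\operatorname{Tr}A^4] = 2N + N^{-1}$.

\end{document}
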